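# Uniform Lyndon interpolation for intuitionistic Löb logics without Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visser and Litak proved uniform interpolation for intuitionistic Löb logic, with box or Lewis arrow, in the presence of the Strength axiom $\varphi\to\Box\varphi$. They left open what happens without Strength. We prove that intuitionistic Gödel–Löb logic $\mathsf{iGL}$ and its Lewisian counterpart $\mathsf{iGL_a}$ have uniform interpolation, even with preservation of polarities. More generally, we determine exactly which combinations of their principles give uniform interpolation. The same proof gives uniform Lyndon interpolation for the interpretability logics $\mathsf{IL}$ and $\mathsf{ILP}$.

## 1. Introduction

### The logics

Formulas are built from variables, $\top,\bot,\wedge,\vee,\to$ and the Lewis arrow, written $\rightsquigarrow$. An *arrow* is a formula $\alpha\rightsquigarrow\beta$. Put $\Box\varphi=\top\rightsquigarrow\varphi$ and $\boxdot\varphi=\varphi\wedge\Box\varphi$.

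The base logic $\mathsf H$ is $\mathsf{HLC}^\flat$ of [VL]. It extends intuitionistic logic $\mathsf{IPC}$ by the rule $\mathsf N$, "from $\varphi\to\psi$ infer $\varphi\rightsquigarrow\psi$", and the schemes

- $\mathsf{Tr}$: $(\varphi\rightsquigarrow\psi)\wedge(\psi\rightsquigarrow\chi)\to(\varphi\rightsquigarrow\chi)$,
- $\mathsf K$: $(\varphi\rightsquigarrow\psi)\wedge(\varphi\rightsquigarrow\chi)\to(\varphi\rightsquigarrow(\psi\wedge\chi))$.

The further principles of [VL, §2.2] are as follows. We omit the arrow form of $\mathsf S$, which is equivalent to $\mathsf S$.

| Name | Scheme |
|---|---|
| $\mathsf{Di}$ | $(\varphi\rightsquigarrow\chi)\wedge(\psi\rightsquigarrow\chi)\to((\varphi\vee\psi)\rightsquigarrow\chi)$ |
| $\mathsf{Box}$ | $((\chi\wedge\varphi)\rightsquigarrow\psi)\to(\chi\rightsquigarrow(\varphi\to\psi))$ |
| $\mathsf M$ | $(\varphi\rightsquigarrow\psi)\to((\Box\chi\to\varphi)\rightsquigarrow(\Box\chi\to\psi))$ |
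| $\mathsf 4_\Box$ | $\Box\varphi\to\Box\Box\varphi$ |
| $\mathsf{4_a}$ | $\varphi\rightsquigarrow\Box\varphi$ |
| $\mathsf P$ | $(\varphi\rightsquigarrow\psi)\to\Box(\varphi\rightsquigarrow\psi)$ |
| $\mathsf S$ (Strength) | $\varphi\to\Box\varphi$ |
| $\mathsf L_\Box$ | $\Box(\Box\varphi\to\varphi)\to\Box\varphi$ |
| $\mathsf{L_a}$ | $(\Box\varphi\to\varphi)\rightsquigarrow\varphi$ |
| $\mathsf W$ | $((\varphi\wedge\Box\psi)\rightsquigarrow\psi)\to(\varphi\rightsquigarrow\psi)$ |
| $\mathsf{sL}$ | $(\Box\varphi\to\varphi)\to\varphi$ |

Under $\mathsf{Box}$, $\varphi\rightsquigarrow\psi$ is equivalent to $\Box(\varphi\to\psi)$. We may therefore identify the usual box logics as
$$\mathsf{iK}=\mathsf H+\mathsf{Box},\quad \mathsf{iGL}=\mathsf{iK}+\mathsf L_\Box,\quad \mathsf{iSL}=\mathsf{iGL}+\mathsf S,\quad \mathsf{IEL}^-=\mathsf{iK}+\mathsf S.$$
Also put $\mathsf{iGL_a}=\mathsf H+\mathsf{Di}+\mathsf{L_a}$ and $\mathsf{iSL_a}=\mathsf H+\mathsf{Di}+\mathsf{sL}$.

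Let $v(\varphi)$ be the set of signed variables $p^+,p^-$ occurring in $\varphi$, where the antecedents of $\to$ and $\rightsquigarrow$ reverse signs. For a set $\Sigma$ of signed variables, $\overline\Sigma$ is $\Sigma$ with all signs reversed. A *$\Sigma$-formula* is a formula $\psi$ with $v(\psi)\subseteq\Sigma$.

A logic has *uniform Lyndon interpolation* (ULIP) if, for all $\varphi$ and $\Sigma$, there are $(v(\varphi)\cap\Sigma)$-formulas $E_\Sigma\varphi$ and $A_\Sigma\varphi$ such that, for all $\Sigma$-formulas $\psi$,
$$\vdash\varphi\to\psi\iff{}\vdash E_\Sigma\varphi\to\psi,\qquad\quad \vdash\psi\to\varphi\iff{}\vdash\psi\to A_\Sigma\varphi .$$
*Uniform interpolation* (UIP) is the case $\Sigma=\overline\Sigma$. ULIP implies UIP and Lyndon interpolation, and each of these implies Craig interpolation.

### Previous results

Pitts [P] proved UIP for $\mathsf{IPC}$, and Iemhoff [I] proved it for $\mathsf{iK}$. Visser and Litak [VL, §5] proved UIP for $\mathsf{iSL_a}$ and $\mathsf{iSL}$. Férée, van der Giessen, van Gool and Shillito [FGGS] gave a syntactic proof for $\mathsf{iSL}$.

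The introduction of [VL] states that UIP is open for Lewisian systems without $\mathsf S$, and for intuitionistic provability logics in the box language without $\mathsf S$. The best result I know for $\mathsf{iGL}$ is Craig interpolation, due to van der Giessen and Iemhoff [GI]. UIP fails for $\mathsf{iK}+\mathsf 4_\Box$ (van der Giessen [G]) and for $\mathsf{IEL}^-$ (Li [Li]).

Classically, $\mathsf{GL}$ has UIP (Shavrukov [Sh]) and ULIP (Kurahashi [K1]). Horvat, Sierra Miranda and Studer [HSS] proved UIP for $\mathsf{IL}$ and $\mathsf{ILP}$. Sierra Miranda and Studer [SS] proved ULIP for Solovay's logic $\mathsf{GLS}$.

### New results

**Theorem A.** *Let $L$ be axiomatized over $\mathsf H$ by any set of the eleven principles above. Then $L$ has UIP if and only if it has ULIP, if and only if it is one of the following:*

1. *$\mathsf H$, $\ \mathsf H+\mathsf L_\Box+\mathsf P$, $\ \mathsf H+\mathsf{L_a}$, $\ \mathsf H+\mathsf{L_a}+\mathsf P$, $\ \mathsf H+\mathsf{sL}$, each with or without $\mathsf{Di}$;*
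2. *$\mathsf{iK}$, $\ \mathsf{iGL}$, $\ \mathsf{iGL}+\mathsf{4_a}$, $\ \mathsf{iSL}$.*

*If $L$ proves $\mathsf L_\Box$ and is not on this list, then it lacks even Craig interpolation.*

In particular, **$\mathsf{iGL}$ and $\mathsf{iGL_a}$ have uniform Lyndon interpolation**. This answers both parts of the question of [VL]. The theorem also strengthens their result for $\mathsf{iSL_a}$ and $\mathsf{iSL}$ from UIP to ULIP.

**Theorem B.** *Let $J$ be a consistent intermediate logic. Let $L_0$ be one of $\mathsf H$, $\mathsf H+\mathsf L_\Box+\mathsf P$, $\mathsf H+\mathsf{L_a}$, $\mathsf H+\mathsf{L_a}+\mathsf P$, $\mathsf{iK}$, $\mathsf{iGL}$. Then $J+L_0$ has ULIP if and only if $J$ has Craig interpolation.*

Over classical logic, $\mathsf H+\mathsf{L_a}$ and $\mathsf H+\mathsf{L_a}+\mathsf P$ are $\mathsf{IL}$ and $\mathsf{ILP}$, under the sign-preserving translation $\varphi\rhd\psi=\neg\psi\rightsquigarrow\neg\varphi$. So Theorem B strengthens [HSS] from UIP to ULIP.

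As in [HSS, SS], the interpolants are obtained by solving fixed-point equations. Here, however, no sequent calculus or modal completeness theorem is needed. We use propositional uniform interpolation as a black box, and prove both correctness and uniformity by Löb's rule. We do not obtain analogues of the linear depth bounds of [VL] for the new logics.

We use two external results.

* **(F1)** Every intermediate logic with Craig interpolation has UIP [P, GZ] and Lyndon interpolation (Maksimova and others, completed by Kurahashi; see [K2]). Theorem A needs only the case of $\mathsf{IPC}$.
* **(F2)** $\mathsf{IEL}^-$ does not have UIP [Li]. This is used only for the negative cases of Theorem A that contain $\mathsf 4_\Box$ but not $\mathsf L_\Box$.

## 2. Preliminaries

All our properties are invariant under renaming the countably many variables. We may therefore take *fresh* variables from outside the language under discussion. They then occur neither in $\Sigma$ nor in the formulas against which an interpolant is tested.

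**Lemma 1.** *An intermediate logic with Craig interpolation has ULIP.*

This is in [K2] for $E_\Sigma$. We give a proof because we also need $A_\Sigma$.

*Proof.* We use (F1). Take a fresh copy $p'$ of each variable $p$ of $\varphi$, and write $\psi'$ for the result of replacing these variables in $\psi$ by their copies. With $p$ ranging over the variables of $\varphi$, let
$$\kappa=\bigwedge_{p^+\in\Sigma}(p'\to p)\wedge\bigwedge_{p^-\in\Sigma}(p\to p').$$
Every $\Sigma$-formula $\psi$ satisfies $\vdash\kappa\wedge\psi'\to\psi$. Hence the ordinary uniform interpolant $\theta=\exists\vec p\,'(\varphi'\wedge\kappa)$ implies every $\Sigma$-consequence of $\varphi$.

A Lyndon interpolant $\theta_1$ for $\varphi'\wedge\kappa\to\theta$ is a $\Sigma$-formula. Substituting $p$ for $p'$ gives $\vdash\varphi\to\theta_1$. A Lyndon interpolant for this last implication serves as $E_\Sigma\varphi$.

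For $A_\Sigma\varphi$, reverse the implications in $\kappa$ and argue dually with $\forall\vec p\,'(\kappa\to\varphi')$. ∎

**Lemma 2.** *The following hold over $\mathsf H$.*

* (a) *$\Box$ is a normal box, $\vdash\Box(\varphi\to\psi)\to(\varphi\rightsquigarrow\psi)$, and $\vdash(\varphi\rightsquigarrow\psi)\to(\Box\varphi\to\Box\psi)$.*
* (b) *$\mathsf S$ yields $\mathsf{4_a}$ and $\mathsf P$. Each of $\mathsf{4_a},\mathsf P,\mathsf L_\Box$ yields $\mathsf 4_\Box$. $\mathsf{Box}$ yields $\mathsf{Di}$ and $\mathsf M$, and $\mathsf{Box}+\mathsf 4_\Box$ yields $\mathsf P$.*
* (c) *$\mathsf{L_a}$ is equivalent to $\mathsf L_\Box+\mathsf{4_a}$, and $\mathsf{sL}$ is equivalent to $\mathsf L_\Box+\mathsf S$.*
* (d) *$\mathsf W$ yields $\mathsf{L_a}$, and $\mathsf{L_a}+\mathsf P$ yields $\mathsf W$.*
* (e) (Replacement) *$\mathsf 4_\Box$ yields $\boxdot(\alpha\leftrightarrow\beta)\to(\chi(\alpha)\leftrightarrow\chi(\beta))$. If $\chi$ is an arrow, the premise $\Box(\alpha\leftrightarrow\beta)$ suffices.*

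*Proof.* Since $\vdash\varphi\to(\Box{\boxdot\varphi}\to\boxdot\varphi)$, the instances of $\mathsf L_\Box,\mathsf{L_a},\mathsf{sL}$ at $\boxdot\varphi$ yield $\mathsf 4_\Box,\mathsf{4_a},\mathsf S$ respectively. The rest of (a) and (b) is immediate, and (e) follows by induction using (a).

For (c), $\mathsf{sL}$ yields $\mathsf{L_a}$ by $\mathsf N$, and $\mathsf{L_a}$ yields $\mathsf L_\Box$ by (a). Conversely, put $\chi=\Box\varphi\to\varphi$. Then $\mathsf L_\Box$ gives $\boxdot\chi\to\varphi$. So $\mathsf{4_a}$ gives $\chi\rightsquigarrow\varphi$, and $\mathsf S$ gives $\chi\to\varphi$.

For (d), applying $\mathsf W$ to $(\chi\wedge\Box\varphi)\rightsquigarrow\varphi$ gives $\mathsf{L_a}$. Now assume $\mathsf{L_a}+\mathsf P$. Put $a=(\varphi\wedge\Box\psi)\rightsquigarrow\psi$ and $\eta=a\wedge\Box\varphi$. Then $\eta$ implies both $\Box\eta$ and $\Box\Box\psi\to\Box\psi$, so it implies $\Box\psi$ by $\mathsf L_\Box$. By $\mathsf P$ and $\mathsf{4_a}$, $a$ implies $\varphi\rightsquigarrow(\varphi\wedge\eta)$. Hence $a$ implies $\varphi\rightsquigarrow(\varphi\wedge\Box\psi)$, and so $\varphi\rightsquigarrow\psi$. ∎

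As usual, $\mathsf L_\Box$ yields Löb's rule: if $\vdash\Box\varphi\to\varphi$, then $\vdash\varphi$.

The fixed points in the next lemma are those of de Jongh–Sambin and de Jongh–Visser; see [JV, IJZ]. Keeping track of signs in systems of equations follows [SS]. For a set $T$ of signed variables, write $T^+=T$ and $T^-=\overline T$.

**Lemma 3.** *Suppose $L$ contains $\mathsf H+\mathsf{L_a}$ or $\mathsf H+\mathsf L_\Box+\mathsf P$. Let $T=T_0\cup\{z_1^{\epsilon_1},\dots,z_n^{\epsilon_n}\}$, where the $z_i$ are distinct variables not occurring in $T_0$ and the $\epsilon_i$ are signs. Let each $F_i$ be an $\wedge,\vee$-combination of arrows with $v(F_i)\subseteq T^{\epsilon_i}$. Then some substitution $\tau$, moving only the $z_i$, satisfies*
$$v(\tau z_i)\subseteq T_0^{\epsilon_i}\quad\text{and}\quad L\vdash\tau z_i\leftrightarrow\tau F_i\qquad(1\le i\le n).$$

*Proof.* First take one arrow $F(z)=\alpha(z)\rightsquigarrow\beta(z)$ in which $z$ occurs only positively. We find $\delta$ with $\vdash\delta\leftrightarrow F(\delta)$ and $v(\delta)\subseteq v(F)\setminus\{z^+\}$.

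*With $\mathsf L_\Box+\mathsf P$,* take $\delta=F(\top)$. Replacement gives $\Box\delta\to(\delta\leftrightarrow F(\delta))$, so $\delta\to F(\delta)$ by $\mathsf P$. Conversely, $F(\delta)$ implies $\Box\delta\to\delta$. By $\mathsf P$ it also implies $\Box(\Box\delta\to\delta)$, hence $\Box\delta$, hence $\delta$.

*With $\mathsf{L_a}$,* take $\gamma=\Box\beta(\top)$ and $\delta=\alpha(\gamma)\rightsquigarrow\beta(\top)$. The signs are right, because $v(\gamma)\subseteq v(F)\setminus\{z^+\}$ and $\gamma$ is inserted at positive positions of $F$. Observe that
$$\text{if }\vdash\Box\chi\to(\chi\leftrightarrow\xi),\text{ then }\vdash\chi\rightsquigarrow\xi\text{ and }\vdash\xi\rightsquigarrow\chi.$$
The first conclusion follows from $\chi\rightsquigarrow\boxdot\chi$. The second follows from $\xi\to(\Box\chi\to\chi)$ and $\mathsf{L_a}$.

By $\mathsf{Tr}$ and $\mathsf 4_\Box$ we have $\vdash\Box\beta(\top)\to\boxdot(\top\leftrightarrow\delta)$ and $\vdash\Box\alpha(\gamma)\to\boxdot(\gamma\leftrightarrow\delta)$. By replacement, the observation applies to the pairs $(\beta(\top),\beta(\delta))$ and $(\alpha(\gamma),\alpha(\delta))$. Now $\mathsf{Tr}$ gives $\delta\leftrightarrow F(\delta)$.

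For systems, note that substituting a $T^{\epsilon_i}$-formula for $z_i$ sends $T^\epsilon$-formulas to $T^\epsilon$-formulas. Suppose first that every $F_i$ is an arrow. As $z_n$ occurs only positively in $F_n$, we can solve the last equation as above. Substitute the solution into the other equations, whose right sides remain arrows, and use induction on $n$.

In general, write $F_i=G_i(a_{i1},\dots,a_{ik})$ with $G_i$ a lattice term and the $a_{ij}$ arrows. Introduce unknowns $z_{ij}$ of sign $\epsilon_i$, replace every $z_i$ by $G_i(z_{i1},\dots,z_{ik})$, and solve the equations $z_{ij}\leftrightarrow a_{ij}$. ∎

## 3. Conditions and projections

A *theory* of a logic is a set of formulas containing the logic and closed under modus ponens. It is *prime* if it is consistent and contains a disjunct of each disjunction it contains. If $\nvdash\varphi\to\psi$, then some prime theory contains $\varphi$ and omits $\psi$.

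We work in one of two *modes*.

* In **flat mode**, a *point* is a consistent theory.
* In **sharp mode**, a *point* is a prime theory. A modal logic used in this mode must contain $\mathsf{Di}$.

A *condition* is a formal Boolean combination of formulas, using new connectives $\sqcap,\sqcup,{\sim}$. We write $B\supset C$ for ${\sim}B\sqcup C$. A point $w$ satisfies a formula $\varphi$ if $\varphi\in w$, and the new connectives are read classically. We write $B\models C$ if every point satisfying $B$ satisfies $C$. The map $v$ extends to conditions, with $\sim$ reversing signs.

Suppose a map on formulas commutes with $\top,\bot,\wedge,\vee,\to$ and sends the theorems of one logic to theorems of another. Then preimages of points are points, so the map preserves $\models$.

For $n\ge1$,
$$\alpha\models\beta_1\sqcup\dots\sqcup\beta_n\iff
\begin{cases}\vdash\alpha\to\beta_j\text{ for some }j&\text{(flat)},\\ \vdash\alpha\to\bigvee_j\beta_j&\text{(sharp)}.\end{cases}\tag{1}$$
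In flat mode, this follows by considering the theory generated by $\alpha$.

De Morgan's laws and distribution turn any condition $B$ into a conjunction of *clauses* $\alpha\supset(\beta_1\sqcup\dots\sqcup\beta_n)$ with $n\ge1$; we use $\top$ or $\bot$ for an empty side. Fix such a procedure that does not inspect the constituent formulas. Define the **formula** $[B]$ as the conjunction, over these clauses, of
$$\bigvee_j(\alpha\rightsquigarrow\beta_j)\quad\text{(flat)},\qquad\qquad\alpha\rightsquigarrow\bigvee_j\beta_j\quad\text{(sharp)}.$$
Then $v([B])\subseteq v(B)$, and $[\cdot]$ commutes with substitution. Also $[\varphi]=\Box\varphi$ and $[\alpha\supset\beta]=\alpha\rightsquigarrow\beta$.

For a prime theory $w$, call a theory $u$ *$w$-closed* if $\alpha\in u$ and $(\alpha\rightsquigarrow\beta)\in w$ together imply $\beta\in u$.

**Lemma 4.**

* (a) *For prime $w$, we have $[B]\in w$ if and only if all $w$-closed points satisfy $B$.*
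* (b) *If $B_1\sqcap\dots\sqcap B_k\models C$, then $\vdash[B_1]\wedge\dots\wedge[B_k]\to[C]$.*
* (c) *If the logic contains $\mathsf L_\Box$ and $[U]\models U$, then every point satisfies $U$.*

*Proof.* (a) It suffices to treat one clause. The forward direction is immediate. For the converse, put
$$\operatorname{cl}(Z)=\{\psi:(\gamma\rightsquigarrow\psi)\in w\text{ for some finite conjunction $\gamma$ of members of }Z\}.$$
By $\mathsf N,\mathsf K,\mathsf{Tr}$, this is a $w$-closed theory containing $Z$.

Suppose $[B]\notin w$. In flat mode, $\operatorname{cl}(\{\alpha\})$ omits every $\beta_j$, so it is a point refuting the clause.

In sharp mode, $\operatorname{cl}(\{\alpha\})$ omits $\beta=\bigvee_j\beta_j$. Extend it to a maximal $w$-closed theory $u$ omitting $\beta$. Suppose $\varphi_1\vee\varphi_2\in u$ but $\varphi_1,\varphi_2\notin u$. Then $\beta\in\operatorname{cl}(u\cup\{\varphi_i\})$ for both $i$. So there is $\gamma\in u$ with $((\gamma\wedge\varphi_i)\rightsquigarrow\beta)\in w$ for both $i$. By $\mathsf{Di}$ and $w$-closure, $\beta\in u$, a contradiction. Thus $u$ is prime and refutes the clause.

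(b) This follows from (a).

(c) By (b), $\vdash\Box[U]\to[U]$. Löb's rule gives $\vdash[U]$, so every point satisfies $U$. ∎

A *$\Sigma$-projection* of $B$ is a $(v(B)\cap\Sigma)$-condition $D$ such that $B\models D$, and $D\models C$ for every $\Sigma$-condition $C$ with $B\models C$. A logic *has projections* in a given mode if these always exist.

**Lemma 5.** *A logic with projections has ULIP.*

*Proof.* Let $D$ be a $\overline\Sigma$-projection of ${\sim}\varphi$, and put $C={\sim}D$. Then $C\models\varphi$. Moreover $\psi\models C$ for every $\Sigma$-formula $\psi$ with $\vdash\psi\to\varphi$.

Define $A_\Sigma\varphi$ like $[C]$, but with $\to$ in place of the newly introduced $\rightsquigarrow$. A prime theory containing $A_\Sigma\varphi$ satisfies $C$, so $\vdash A_\Sigma\varphi\to\varphi$. By (1), $\psi\models C$ implies $\vdash\psi\to A_\Sigma\varphi$. So $A_\Sigma\varphi$ is as required.

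For $E_\Sigma$, use the usual definition of $\exists$ from $\forall$. With $r$ fresh, put
$$\pi=A_{\overline\Sigma\cup\{r^+\}}(\varphi\to r),\qquad E_\Sigma\varphi=A_{v(\varphi)}(\pi\to r).$$
Then $v(E_\Sigma\varphi)\subseteq v(\varphi)\cap\Sigma$. As $\varphi$ implies $\pi\to r$, it implies $E_\Sigma\varphi$. If $\vdash\varphi\to\psi$ for a $\Sigma$-formula $\psi$, then $\vdash(\psi\to r)\to\pi$. Hence $E_\Sigma\varphi$ implies $(\psi\to r)\to r$. Substituting $\psi$ for $r$ gives $\vdash E_\Sigma\varphi\to\psi$. ∎

**Lemma 6.** *An intermediate logic with ULIP has projections in flat mode. The logic $\mathsf{IPC}$ also has projections in sharp mode.*

*Proof.* A disjunction of projections is a projection of the disjunction. So assume $B=\alpha\sqcap{\sim}\beta_1\sqcap\dots\sqcap{\sim}\beta_n$. It suffices to test against $\Sigma$-clauses $C=\gamma\supset(\delta_1\sqcup\dots\sqcup\delta_m)$.

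*Flat mode.* Take
$$D=E_\Sigma\alpha\ \sqcap\ {\sim}A_{\overline\Sigma}(\alpha\to\beta_1)\ \sqcap\dots\sqcap\ {\sim}A_{\overline\Sigma}(\alpha\to\beta_n).$$
Then $v(D)\subseteq v(B)\cap\Sigma$ and $B\models D$. If $B\models C$, then by (1), $\alpha\wedge\gamma$ implies some $\beta_j$ or some $\delta_i$. In the first case, $\gamma$ implies $A_{\overline\Sigma}(\alpha\to\beta_j)$. In the second, $E_\Sigma\alpha$ implies $\gamma\to\delta_i$. Either way, $D\models C$.

*Sharp mode, for $\mathsf{IPC}$.* Put $\beta=\bigvee_j\beta_j$ and $\delta=\bigvee_i\delta_i$. With $r$ fresh, let
$$\theta=E_{\Sigma\cup\{r^+\}}(\alpha\wedge(\beta\to r)).$$
Translate formulas $\chi$ into $r$-free conditions $\chi^\natural$ as follows. Put $r^\natural=\bot$, leave the other atoms unchanged, turn $\wedge,\vee$ into $\sqcap,\sqcup$, and put
$$(\chi\to\xi)^\natural=(\chi\to\xi)[r:=\top]\ \sqcap\ (\chi^\natural\supset\xi^\natural).$$
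Take $D=\theta^\natural$. Then $v(D)\subseteq v(B)\cap\Sigma$.

Every point is the theory of the root $k$ of a Kripke model. Make $r$ true throughout that model. Add a new root $k_0$ below $k$, forcing the same variables as $k$ except $r$. By induction, $k_0$ and $k$ agree on $r$-free formulas, and $k_0\Vdash\chi$ if and only if $k$ satisfies $\chi^\natural$.

If $k$ satisfies $B$, then $k_0\Vdash\alpha\wedge(\beta\to r)$, so $k$ satisfies $D$. If $B\models C$, then $\vdash\alpha\wedge\gamma\to\beta\vee\delta$, and hence $\vdash\theta\to(\gamma\to r\vee\delta)$. So if $k$ satisfies $D$ and $\gamma$, then $k_0\Vdash r\vee\delta$, whence $k\Vdash\delta$. Thus $D\models C$. ∎

## 4. The transfer theorem

From now on, $a,b,c$ denote arrows and $\Gamma,\Delta$ denote finite sets of arrows, possibly empty. A *Horn clause* is a formula $\bigwedge\Gamma\to b$.

A logic $L$ is *Horn over* an intermediate logic $J$ if it is axiomatized over $J+\mathsf H$ by schemes of Horn clauses. The axioms $\mathsf{Tr}$ and $\mathsf K$ and the conclusions of $\mathsf N$ are Horn clauses. So every theorem of such an $L$ follows by modus ponens from instances of $J$-theorems and $L$-provable Horn clauses. All the principles in the table of §1, except $\mathsf S$ and $\mathsf{sL}$, are Horn.

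The *surface arrows* of a formula or condition are the arrows that occur in it outside the scope of any other arrow.

**Definition.** An *unfolding* of $L$, in a given mode, assigns conditions $\lambda(a)$ and $\rho(a)$ to each arrow $a$, subject to (U1)–(U4). Here $\lambda(\Gamma)$ is the $\sqcap$-conjunction of the $\lambda(a)$ for $a\in\Gamma$, and $\lambda(\varnothing)=\top$.

* **(U1)** $v(\lambda(a))\subseteq v(a)$ and $v(\rho(a))\subseteq v(a)$.
* **(U2)** $L\vdash a\to[\lambda(a)]$ and $L\vdash[\rho(a)]\to a$.
* **(U3)** If $L\vdash\bigwedge\Gamma\to b$, then $\lambda(\Gamma)\models\rho(b)$.
* **(U4)** Every finite set of arrows is contained in a finite set $X$ of arrows that is *closed*: for $a\in X$, the surface arrows of $\lambda(a)$ and $\rho(a)$ belong to $X$.

We abbreviate $\lambda(\Gamma)\sqcap{\sim}\rho(b)$ to $\lambda(\Gamma,b)$.

**Theorem 7.** *Fix a mode. Suppose that $J$ has projections, and that $L$ is Horn over $J$ and has an unfolding. Suppose also that either*

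* (i) *$L$ contains $\mathsf{L_a}$, or both $\mathsf L_\Box$ and $\mathsf P$; or*
* (ii) *$\lambda(a)$ and $\rho(a)$ always have smaller $\rightsquigarrow$-depth than $a$.*

*Then $L$ has projections, and hence ULIP.*

*Proof.* We first assume (i). Fix a condition $B_0$ and a set $\Sigma$, and put $V=v(B_0)$.

**Step 1: construction.** Choose a finite closed set $X$ containing the surface arrows of $B_0$. Put
$$X_+=\{a\in X:v(a)\subseteq V\},\qquad X_-=\{a\in X:v(a)\subseteq\overline V\}.$$
These sets may overlap. Throughout the proof, $\Gamma$ ranges over the subsets of $X_+$.

Let $\mathcal B$ be the finite family consisting of $B_0$, all $\lambda(\Gamma)$, and all $\lambda(\Gamma,b)$ with $b\in X_-$. By (U1), its members are $V$-conditions. So their positively occurring surface arrows lie in $X_+$, and their negatively occurring ones lie in $X_-$.

Take fresh variables $a'$ and $a''$ for every arrow $a$ of the original language. Take further fresh variables $x_\Gamma$, and $y_{\Gamma,b}$ for $b\in X_-$. For a condition $B$, let $B'$ and $B''$ be the nonmodal conditions obtained by replacing each surface arrow $a$ by $a'$ and by $a''$ respectively. We use the same notation for sets of arrows. Put
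$$\Theta=\bigwedge_\Gamma\Big(\bigwedge\Gamma'\to x_\Gamma\Big)\ \wedge\bigwedge_{\Gamma,\ b\in X_-}\Big(\bigwedge\Gamma'\wedge y_{\Gamma,b}\to b'\Big).$$

Let $\Pi$ consist of $\Sigma$, all $x_\Gamma^+$, all $y_{\Gamma,b}^-$, and both signs of every $a''$. For $B\in\mathcal B$, let $F_B$ be a $\Pi$-projection of $B'\sqcap\Theta$ **in the logic $J$**. Its signed variables are among $V\cap\Sigma$, the $x_\Gamma^+$ and the $y_{\Gamma,b}^-$.

Apply Lemma 3 with $T_0=V\cap\Sigma$, giving the $x$'s the sign $+$ and the $y$'s the sign $-$. The right sides of the equations are $[F_{\lambda(\Gamma)}]$ and $[{\sim}F_{\lambda(\Gamma,b)}]$. We obtain a substitution $\tau$ such that, writing $B^*=\tau F_B$,
$$L\vdash\tau x_\Gamma\leftrightarrow[\lambda(\Gamma)^*],\qquad L\vdash\tau y_{\Gamma,b}\leftrightarrow[{\sim}\lambda(\Gamma,b)^*].\tag{2}$$
Each $B^*$ is a $(V\cap\Sigma)$-condition. Extend $\tau$ by $\tau a'=\tau a''=a$. We shall show that $B_0^*$ is a $\Sigma$-projection of $B_0$.

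**Step 2: $B_0\models B_0^*$.** Let $U$ be the conjunction of the conditions $B\supset B^*$ for $B\in\mathcal B$. By Boolean reasoning,
$$U\sqcap\lambda(\Gamma)\models\lambda(\Gamma)^*,\qquad U\sqcap\lambda(\Gamma)\sqcap{\sim}\lambda(\Gamma,b)^*\models\rho(b).$$
Lemma 4(b), (U2) and (2) turn these into
$$L\vdash[U]\wedge\bigwedge\Gamma\to\tau x_\Gamma,\qquad L\vdash[U]\wedge\bigwedge\Gamma\wedge\tau y_{\Gamma,b}\to b.$$
That is, $L\vdash[U]\to\tau\Theta$.

Applying $\tau$ to $B'\sqcap\Theta\models_JF_B$ gives $B\sqcap\tau\Theta\models_LB^*$. Hence $[U]\models_LU$. By Lemma 4(c), every point satisfies $U$. In particular, $B_0\models_LB_0^*$.

**Step 3: reduction to $J$.** Call two conditions *incompatible* if no $L$-point satisfies both. Let $C_0$ be any $\overline\Sigma$-condition incompatible with $B_0$. It remains to show that $C_0$ is incompatible with $B_0^*$.

Choose a finite closed set $Y$ containing the surface arrows of $C_0$, and put
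$$Y_+=\{a\in Y:v(a)\subseteq\overline\Sigma\},\qquad Y_-=\{a\in Y:v(a)\subseteq\Sigma\}.$$
Let $\Delta$ range over the subsets of $Y_+$. Let $\mathcal C$ consist of $C_0$, all $\lambda(\Delta)$, and all $\lambda(\Delta,b)$ with $b\in Y_-$. These are $\overline\Sigma$-conditions. Their positive surface arrows lie in $Y_+$, and their negative ones lie in $Y_-$.

Write $\Gamma,\Delta\vdash c$ for $L\vdash\bigwedge\Gamma\wedge\bigwedge\Delta\to c$. Let $\Xi$ be the conjunction of the formulas
$$\bigwedge\Delta''\wedge x_\Gamma\to b''\qquad\text{for $b\in Y_-$ with }\Gamma,\Delta\vdash b,\tag{3}$$
$$\bigwedge\Delta''\to y_{\Gamma,b}\qquad\text{for $b\in X_-$ with }\Gamma,\Delta\vdash b.\tag{4}$$

*Claim. If $B\in\mathcal B$ and $C\in\mathcal C$ are incompatible, then no $J$-point satisfies $B'\sqcap\Theta\sqcap C''\sqcap\Xi$.*

Define a map $\sigma$ from modal to nonmodal formulas. It fixes variables, commutes with the propositional connectives, and sends an arbitrary arrow $c$ to
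$$\sigma c=\bigvee\Big\{\bigwedge\Gamma'\wedge\bigwedge\Delta''\ :\ \Gamma,\Delta\vdash c\Big\}.$$
Suppose $L\vdash c_1\wedge\dots\wedge c_n\to c$. If $\Gamma_i,\Delta_i\vdash c_i$ for all $i$, then $\bigcup_i\Gamma_i,\bigcup_i\Delta_i\vdash c$. By distributivity, $J\vdash\sigma c_1\wedge\dots\wedge\sigma c_n\to\sigma c$. Since $L$ is Horn over $J$, it follows that $\sigma$ maps $L$ into $J$. So no $J$-point satisfies $\sigma B\sqcap\sigma C$.

On the other hand, $J$ proves
$$a'\to\sigma a\quad(a\in X_+),\qquad\Theta\wedge\Xi\to(\sigma b\to b')\quad(b\in X_-),$$
$$a''\to\sigma a\quad(a\in Y_+),\qquad\Theta\wedge\Xi\to(\sigma b\to b'')\quad(b\in Y_-).$$
The left column is immediate. For the right column, take a disjunct $\bigwedge\Gamma'\wedge\bigwedge\Delta''$ of $\sigma b$. In the first row, (4) gives $y_{\Gamma,b}$, and then $\Theta$ gives $b'$. In the second row, $\Theta$ gives $x_\Gamma$, and then (3) gives $b''$.

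Formulas and conditions are monotone in their positive positions and antitone in their negative ones. So a $J$-point satisfying $B'\sqcap\Theta\sqcap C''\sqcap\Xi$ would satisfy $\sigma B\sqcap\sigma C$. This proves the Claim.

In $\Xi$, the $x$'s occur only negatively and the $y$'s only positively. Hence ${\sim}(C''\sqcap\Xi)$ is a $\Pi$-condition. By the Claim and the choice of $F_B$, we get $F_B\models_J{\sim}(C''\sqcap\Xi)$. Applying $\tau$ gives
$$\tau\Xi\models_L{\sim}(B^*\sqcap C)\qquad\text{for all incompatible }B\in\mathcal B,\ C\in\mathcal C.\tag{5}$$

**Step 4: uniformity.** Let $U_1$ be the conjunction of the finitely many conditions ${\sim}(B^*\sqcap C)$ in (5). We show that $L\vdash[U_1]\to\tau\Xi$.

For a conjunct (3), (U3) says that $\lambda(\Gamma)$ and $\lambda(\Delta,b)$ are incompatible. Therefore
$$U_1\sqcap\lambda(\Delta)\sqcap\lambda(\Gamma)^*\models\rho(b).$$
By Lemma 4(b), (U2) and (2), $L\vdash[U_1]\wedge\bigwedge\Delta\wedge\tau x_\Gamma\to b$.

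For a conjunct (4), (U3) says that $\lambda(\Gamma,b)$ and $\lambda(\Delta)$ are incompatible. Therefore
$$U_1\sqcap\lambda(\Delta)\models{\sim}\lambda(\Gamma,b)^*.$$
In the same way, $L\vdash[U_1]\wedge\bigwedge\Delta\to\tau y_{\Gamma,b}$.

Together with (5), this gives $[U_1]\models_LU_1$. By Lemma 4(c), every point satisfies $U_1$. In particular, $B_0^*$ and $C_0$ are incompatible. This completes case (i).

**Case (ii).** Use induction on the $\rightsquigarrow$-depth of $B_0$, and let $X$ be just the set of its surface arrows. Each $\lambda(\Gamma)$ and $\lambda(\Gamma,b)$ either is $\top$ or has smaller depth, so it already has a $\Sigma$-projection. Denote these projections by $^*$, and use (2) as an explicit definition of $\tau x_\Gamma$ and $\tau y_{\Gamma,b}$. Put $B_0^*=\tau F_{B_0}$ as before.

The derivations of $\tau\Theta$ and $\tau\Xi$ in Steps 2 and 4 used only the conjuncts of $U$ and $U_1$ that concern the conditions $\lambda(\Gamma)$ and $\lambda(\Gamma,b)$. These conjuncts now hold at every point, so $\tau\Theta$ and $\tau\Xi$ are theorems. The relation $B_0\sqcap\tau\Theta\models B_0^*$, and Step 3 for the pair $B_0,C_0$, finish the proof. ∎

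## 5. Unfoldings

We consider the six logics below over any consistent intermediate logic $J$, in flat mode. We also consider the first four with $\mathsf{Di}$ added, over $J=\mathsf{IPC}$, in sharp mode. All of these are Horn over $J$. For $a=\alpha\rightsquigarrow\beta$, define:

| Row | Logic | $\rho(a)$ | $\lambda(a)$ |
|---|---|---|---|
| 1 | $\mathsf H$ | $\alpha\supset\beta$ | $\rho(a)$ |
| 2 | $\mathsf H+\mathsf L_\Box+\mathsf P$ | $\alpha\supset\beta$ | $a\sqcap\rho(a)$ |
| 3 | $\mathsf H+\mathsf{L_a}$ | $\alpha^\circ\supset\beta^\circ$ | $\rho(a)$ |
| 4 | $\mathsf H+\mathsf{L_a}+\mathsf P$ | $\alpha^\circ\supset\beta^\circ$ | $a\sqcap\rho(a)$ |
| 5 | $\mathsf{iK}$ | $\alpha\to\beta$ | $\rho(a)$ |
| 6 | $\mathsf{iGL}$ | $\alpha\to\beta$ | $a\sqcap\rho(a)$ |

In flat mode, $\varphi^\circ=\boxdot\varphi$. In sharp mode we use a form of the Aczel slash. Put $\varphi^\circ=\boxdot\varphi$ for variables, constants and arrows, and
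$$(\varphi\wedge\psi)^\circ=\varphi^\circ\sqcap\psi^\circ,\qquad(\varphi\vee\psi)^\circ=\varphi^\circ\sqcup\psi^\circ,$$
$$(\varphi\to\psi)^\circ=\boxdot(\varphi\to\psi)\sqcap(\varphi^\circ\supset\psi^\circ).$$
For a point $u$, let $u^\circ=\{\varphi:u\text{ satisfies }\varphi^\circ\}$.

**Lemma 8.** *In rows 3 and 4, $u^\circ$ is a point, and $\varphi\in u^\circ$ implies $\boxdot\varphi\in u$. If $u$ is $w$-closed for some prime $w$, then $u^\circ=u$.*

*Proof.* The set $Q=\{\varphi:\boxdot\varphi\in u\}$ is a consistent theory. In flat mode, $u^\circ=Q$.

In sharp mode, induction gives $u^\circ\subseteq Q$. By definition, $u^\circ$ omits $\bot$, is closed under modus ponens, and contains a disjunct of each of its disjunctions. It remains to see that $u^\circ$ contains the logic.

Write a standard Hilbert axiom of $\mathsf{IPC}$ as $\varphi_1\to(\dots\to(\varphi_n\to\psi))$, exhibiting all its premises. If $\varphi_1,\dots,\varphi_i\in u^\circ$, then the remaining tail lies in the theory $Q$. If all the $\varphi_i$ lie in $u^\circ$, then the defining clauses give $\psi\in u^\circ$. So the axiom lies in $u^\circ$. Provable Horn clauses lie in $u^\circ$ because $u^\circ$ and $Q$ contain the same arrows. Hence $u^\circ$ is a prime theory.

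If $u$ is $w$-closed, then $\mathsf{4_a}$ gives $Q=u$. In sharp mode, $u^\circ=u$ then follows by induction on formulas, since $u$ is prime. ∎

**Proposition 9.** *Each row defines an unfolding.*

*Proof.* (U1) is clear.

For (U4), take a finite subformula-closed set $Z$ containing $\top$ and the given arrows. Let $X$ consist of the arrows in $Z$ and all $\Box\chi$ with $\chi\in Z$. Both sides of each arrow in $X$ lie in $Z$, so $X$ is closed.

For (U2), we have $\vdash[\rho(a)]\leftrightarrow a$ in every row. This holds by definition in rows 1–2, by Lemmas 4(a) and 8 in rows 3–4, and by $\mathsf{Box}$ in rows 5–6. In rows 2, 4 and 6, $\mathsf P$ also gives $\vdash a\to[a]$.

For (U3), fix $\Gamma$ and let $G=\{b:\lambda(\Gamma)\models\rho(b)\}$. Then $\Gamma\subseteq G$. Consider a two-valued valuation that treats arrows as atoms and makes exactly the arrows in $G$ true. It suffices to show that this valuation makes every theorem of $L$ true. Instances of $J$-theorems are true, and modus ponens preserves truth. So we need only check the modal axioms and the conclusions of $\mathsf N$.

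Let $u$ range over the points satisfying $\lambda(\Gamma)$.

*$\mathsf N$, $\mathsf{Tr}$, $\mathsf K$ and, where assumed as axioms, $\mathsf{Di}$ and $\mathsf{Box}$.* In rows 1–4, $\rho(\alpha\rightsquigarrow\beta)$ says that if $\alpha$ belongs to a certain theory, namely $u$ or $u^\circ$, then so does $\beta$. That theory is prime in sharp mode. This gives the required closure properties of $G$. In rows 5–6, they follow by intuitionistic reasoning inside $u$.

*$\mathsf{L_a}$, in rows 3–4.* Suppose $(\Box\varphi\to\varphi)\in u^\circ$. Then $\Box(\Box\varphi\to\varphi)\in u$, so $\boxdot\Box\varphi\in u$. Thus $\Box\varphi\in u^\circ$, and so $\varphi\in u^\circ$. Hence every instance of $\mathsf{L_a}$ is in $G$.

For the remaining axioms, note that $G\subseteq u$ in rows 2, 4 and 6. Indeed $\Gamma\subseteq u$ in those rows, and $b\in G$ implies $\vdash\bigwedge\Gamma\to b$ by (U2) and Lemma 4(b).

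*$\mathsf P$, in rows 2 and 4.* If $b\in G$, then $b\in u$, and so $\boxdot b\in u$. Thus $u$ satisfies $\rho(\Box b)$. Hence $\Box b\in G$.

*$\mathsf L_\Box$, in rows 2 and 6.* Suppose $b=\Box(\Box\varphi\to\varphi)\in G$. Since $b\in u$, we have $\Box\varphi\in u$. Since $u$ satisfies $\rho(b)$, we have $(\Box\varphi\to\varphi)\in u$. So $\varphi\in u$. Hence $\Box\varphi\in G$. ∎

Rows 1 and 5 satisfy hypothesis (ii) of Theorem 7, and the other rows satisfy (i). With Lemmas 1 and 6, we obtain the following.

**Corollary 10.** *The six logics of the table have ULIP over every consistent intermediate logic with Craig interpolation. Over $\mathsf{IPC}$, the first four also have ULIP when $\mathsf{Di}$ is added.*

**Proof of Theorem B.** One direction is Corollary 10. For the other, replacing all surface arrows by $\top$ maps $J+L_0$ into $J$. This map fixes nonmodal formulas and introduces no variables. So it turns Craig interpolants for nonmodal implications into Craig interpolants in $J$. ∎

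## 6. Adding Strength

**Lemma 11.** *Let $L\subseteq L'$. Let $f$ be a map on formulas such that, for all $\varphi$ and $\psi$,*

* *$v(f\varphi)\subseteq v(\varphi)$ and $L'\vdash f\varphi\leftrightarrow\varphi$;*
* *if $L'\vdash\varphi\to\psi$, then $L\vdash f\varphi\to f\psi$.*

*If $L$ has ULIP, then so does $L'$. The same holds for UIP.*

*Proof.* This is a variant of the retraction argument in [VL, §5]. Use $E_\Sigma f\varphi$ and $A_\Sigma f\varphi$, computed in $L$. Clearly $L'\vdash\varphi\to E_\Sigma f\varphi$. If $L'\vdash\varphi\to\psi$ for a $\Sigma$-formula $\psi$, then $L\vdash E_\Sigma f\varphi\to f\psi$, so $L'\vdash E_\Sigma f\varphi\to\psi$. The argument for $A_\Sigma$ is dual. ∎

We use the Gödel-style translation of [V1]. Let $t$ commute with $\top,\bot,\wedge,\vee,\rightsquigarrow$, and put
$$tp=\boxdot p,\qquad t(\varphi\to\psi)=\boxdot(t\varphi\to t\psi).$$

**Lemma 12.** *Let $L$ be $\mathsf H+\mathsf L_\Box+\mathsf P$ (with or without $\mathsf{Di}$), $\mathsf{iGL}$, or $\mathsf{iK}+\mathsf 4_\Box$. Then $t$ satisfies the conditions on $f$ in Lemma 11 for $L'=L+\mathsf S$.*

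*Proof.* The first condition is clear. For the second, it suffices to show that $t$ maps $L'$ into $L$.

Call $\chi$ *stable* if $L\vdash\chi\to\Box\chi$. By $\mathsf P$ and $\mathsf 4_\Box$, every $t\varphi$ is stable. For stable $\chi$,
$$L\vdash\chi\wedge\alpha\to\beta\iff L\vdash\chi\to\boxdot(\alpha\to\beta).$$
So the stable formulas, modulo equivalence, form a Heyting algebra with implication $\boxdot(\alpha\to\beta)$. Hence $t$ sends instances of $\mathsf{IPC}$-theorems to theorems. Also, $\vdash t(\varphi\to\psi)$ if and only if $\vdash t\varphi\to t\psi$. So $t$ respects modus ponens and $\mathsf N$.

The translations of $\mathsf{Tr},\mathsf K,\mathsf{Di},\mathsf P,\mathsf 4_\Box,\mathsf L_\Box$ follow from instances of the same schemes. The translation of $\mathsf S$ follows from stability.

For $\mathsf{Box}$, the arrow $(t\chi\wedge t\varphi)\rightsquigarrow t\psi$ implies $\Box{\boxdot(t\chi\wedge t\varphi\to t\psi)}$. By stability, $\boxdot(t\chi\wedge t\varphi\to t\psi)\wedge t\chi$ implies $\boxdot(t\varphi\to t\psi)$. So that arrow implies $t\chi\rightsquigarrow t(\varphi\to\psi)$. ∎

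**Corollary 13.** *The logics $\mathsf H+\mathsf{sL}$, $\mathsf{iSL_a}$, $\mathsf{iSL}$ and $\mathsf{iGL}+\mathsf{4_a}$ have ULIP.*

*Proof.* The first three follow from Corollary 10 and Lemmas 2, 11 and 12.

Let $L'=\mathsf{iGL}+\mathsf{4_a}$, and let $f$ replace each surface arrow $a$ by $ta$. By induction on derivations, $\mathsf{iSL}\vdash\chi$ implies $L'\vdash\Box\chi$. Here the axiom $\mathsf S$ is handled by $\mathsf{4_a}$ and $\mathsf{Box}$, and the rule $\mathsf N$ by $\mathsf P$. Thus $L'\vdash\Box(t\alpha\leftrightarrow\alpha)$ for every $\alpha$. This gives $L'\vdash ta\leftrightarrow a$ for arrows $a$, and so $L'\vdash f\varphi\leftrightarrow\varphi$.

Since $L'\subseteq\mathsf{iSL}$, Lemma 12 shows that $f$ sends $L'$-provable Horn clauses to theorems of $\mathsf{iGL}$. Since $L'$ is Horn, $f$ maps all of $L'$ into $\mathsf{iGL}$. Now apply Lemma 11. ∎

**Corollary 14.** *No logic $L$ with $\mathsf H+\mathsf 4_\Box\subseteq L\subseteq\mathsf{IEL}^-$ has UIP.*

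*Proof.* Recursively replacing $\alpha\rightsquigarrow\beta$ by $\Box(\alpha\to\beta)$ maps $\mathsf{iK}+\mathsf 4_\Box$ into $\mathsf H+\mathsf 4_\Box$. Let $f$ be $t$ followed by this replacement. By Lemma 12, $f$ satisfies the conditions of Lemma 11 for $L\subseteq\mathsf{IEL}^-$. So UIP for $L$ would contradict (F2). ∎

## 7. Failures of Craig interpolation

A *frame* is a poset with a relation $R$ such that $x\le y\mathrel Rz$ implies $x\mathrel Rz$. Write $R[x]$ for the set of $R$-successors of $x$. Forcing is intuitionistic, and $x\Vdash\alpha\rightsquigarrow\beta$ means that every node of $R[x]$ forcing $\alpha$ forces $\beta$.

Every frame validates $\mathsf H+\mathsf{Di}$. Finite frames with $R\subseteq{<}$ validate $\mathsf{iSL_a}$ [VL, §4]. A bisimulation for both $\le$ and $R$ that respects certain variables preserves all formulas in those variables.

In the tables below, the order is generated by the displayed inequalities. Unlisted sets $R[\cdot]$ are empty, and each variable is listed with the nodes that force it.

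The first two implications are modelled on the classical counterexamples for $\mathsf{ILM}$ (Ignatiev; see [V2]) and $\mathsf{ILW}$ [AHJ]. The third uses the familiar link between interpolation and fixed points; compare [IKO].

**Proposition 15.** *No logic between $\mathsf H+\mathsf M$ and $\mathsf{iSL_a}+\mathsf M$ has Craig interpolation.*

*Proof.* By $\mathsf M$, $\Box q\rightsquigarrow s$ implies $\Box(\Box q\to s)$. Hence $\mathsf H+\mathsf M$ proves
$$\Box(p\leftrightarrow\Box q)\ \to\ \big((p\rightsquigarrow s)\to\Box(p\to s)\big).$$
Consider the following models.

| | Model 1 | Model 2 |
|---|---|---|
| order | $k<y<z<e$, $\ y<e'$ | $k<y<z<e$, $\ y<z'<e$ |
| $R[k]$ | $\{y,z,e,e'\}$ | $\{y,z,e\}$ |
| other successors | $R[y]=\{e,e'\}$, $R[z]=\{e\}$ | $R[y]=R[z]=R[z']=\{e\}$ |
| variables | $p$: $z,e,e'$; $\ q$: $e$ | $p$: $z,z',e$; $\ s$: $z,e$ |

Both frames validate $\mathsf{iSL_a}$.

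A frame validates $\mathsf M$ if, whenever $x_0\mathrel Rx_1\le x_2$, there is $d\in R[x_0]$ with $x_1\le d\le x_2$ and $R[d]\subseteq R[x_2]$. Indeed, suppose $x_0\Vdash\varphi\rightsquigarrow\psi$, $x_1\Vdash\Box\chi\to\varphi$ and $x_2\Vdash\Box\chi$. Then $d$ forces $\Box\chi$, hence $\varphi$, hence $\psi$; so $x_2\Vdash\psi$.

In our frames $d=x_2$ works, except for $k\mathrel Ry\le z'$ in Model 2, where $d=y$ works.

Relating nodes with the same letter gives a bisimulation for $p$. The antecedent of the displayed implication holds at $k$ in Model 1, since $p\leftrightarrow\Box q$ holds everywhere there. The consequent fails at $k$ in Model 2, since $k\Vdash p\rightsquigarrow s$ but $y\nVdash p\to s$. So there is no interpolant. ∎

**Proposition 16.** *No logic between $\mathsf H+\mathsf W$ and $\mathsf H+\mathsf{Di}+\mathsf W$ has Craig interpolation.*

*Proof.* The logic $\mathsf H+\mathsf W$ proves
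$$\Box(s\leftrightarrow\Box q)\wedge(p\rightsquigarrow q)\ \to\ \big((r\rightsquigarrow p)\to((s\to r)\rightsquigarrow r)\big).$$
To see this, put $\chi=\Box q\to r$. The premises give $r\rightsquigarrow q$, hence $(\chi\wedge\Box q)\rightsquigarrow q$, hence $\chi\rightsquigarrow q$ by $\mathsf W$. Then $\chi\rightsquigarrow\Box q$ by $\mathsf{4_a}$, and so $\chi\rightsquigarrow r$. Finally replace $\Box q$ by $s$.

| | Model 1 | Model 2 |
|---|---|---|
| nodes | $k,l,x,m,m'$ | $k,l,x,x',m$ |
| order | $l<x<m$ | $l<x<m$, $\ x'<m$ |
| $R[k]$ | $\{l,x,m'\}$ | $\{l,x',m\}$ |
| $R[l]$ | $\{m\}$ | $\{m\}$ |
| variables | $p$: $m,m'$; $\ s$: $x,m,m'$; $\ q$: $m'$ | $p$: $m$; $\ s$: $x,x',m$; $\ r$: $x,m$ |

A finite frame validates $\mathsf W$ if, whenever $x_0\mathrel Rx_1\mathrel Rx_2$, there is $d\in R[x_0]$ with $x_1<d\le x_2$. Indeed, suppose $x_0\nVdash\varphi\rightsquigarrow\psi$. Choose $x_1\in R[x_0]$ maximal among the nodes forcing $\varphi$ but not $\psi$. By the frame condition and maximality, $x_1\Vdash\Box\psi$. So $x_0\nVdash(\varphi\wedge\Box\psi)\rightsquigarrow\psi$.

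In our frames the only such path is $k\mathrel Rl\mathrel Rm$. Take $d=x$ in Model 1 and $d=m$ in Model 2.

Relating nodes with the same letter gives a bisimulation for $p$ and $s$. The antecedent holds at $k$ in Model 1. In Model 2, $k\Vdash r\rightsquigarrow p$, while $l$ forces $s\to r$ but not $r$. So the consequent fails at $k$, and there is no interpolant. ∎

**Proposition 17.** *No logic between $\mathsf H+\mathsf L_\Box$ and $\mathsf H+\mathsf{Di}+\mathsf L_\Box$ has Craig interpolation.*

*Proof.* Put $F(z)=(p\wedge z)\rightsquigarrow\bot$ and $\eta(z)=\boxdot(z\leftrightarrow F(z))$. The formula $\eta(q)\wedge\eta(r)$ implies its own box. By replacement, it also implies $\Box(q\leftrightarrow r)\to(q\leftrightarrow r)$. So by $\mathsf L_\Box$ it implies $q\leftrightarrow r$. Hence $\mathsf H+\mathsf L_\Box$ proves
$$\eta(q)\wedge q\ \to\ (\eta(r)\to r).$$

Take nodes $x_n,y_n$ for $n\ge0$. The $x_n$ are maximal, and $y_n\le x_i,y_i$ exactly when $i\le n$. Put
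$$R[x_0]=\varnothing,\qquad R[x_{n+1}]=\{x_n,y_n\},\qquad R[y_n]=\{x_i,y_i:i<n\}.$$
This is a frame. A node of index $n$ forces $\Box\varphi$ exactly when all nodes of smaller index force $\varphi$. So the frame validates $\mathsf L_\Box$.

Let $p$ hold exactly at the $x_n$. Let $q$ and $r$ hold exactly at $y_0$ and at the $x_n$ with $n$ even. Then $\eta(q)$ and $\eta(r)$ hold everywhere. So an interpolant would be a formula in $p$ alone that holds at $x_n$ exactly when $n$ is even.

But every formula in $p$ has an eventually constant truth value along $(y_n)$, by persistence. The same holds along $(x_n)$, by induction on the formula. For this induction, note that propositional connectives are evaluated classically at the maximal nodes $x_n$, and that an arrow at $x_{n+1}$ depends only on the values of its two sides at $x_n$ and $y_n$. So there is no interpolant. ∎

## 8. Proof of Theorem A

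The listed logics have ULIP by Corollaries 10 and 13. Let $L=\mathsf H+\Lambda$ for a set $\Lambda$ of the principles. We use Lemma 2 to show that $L$ either is listed or fails interpolation as stated.

Suppose first that $L\vdash\mathsf L_\Box$. Then $L=\mathsf H+\mathsf L_\Box+\Lambda_1$ for some $\Lambda_1\subseteq\{\mathsf{Di},\mathsf{Box},\mathsf M,\mathsf S,\mathsf P,\mathsf W,\mathsf{4_a}\}$. Use the first row below that applies. In the last five rows, $\mathsf{Di}$ may also be present.

| $\Lambda_1$ contains | $L$ is | Conclusion |
|---|---|---|
| $\mathsf{Box}$ | $\mathsf{iGL}$, $\mathsf{iGL}+\mathsf{4_a}$ or $\mathsf{iSL}$ | listed |
| $\mathsf M$ | between $\mathsf H+\mathsf M$ and $\mathsf{iSL_a}+\mathsf M$ | Craig fails (Proposition 15) |
| $\mathsf S$ | $\mathsf H+\mathsf{sL}$ | listed |
| $\mathsf P$ | $\mathsf H+\mathsf L_\Box+\mathsf P$ or $\mathsf H+\mathsf{L_a}+\mathsf P$ | listed |
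| $\mathsf W$ | $\mathsf H+\mathsf W$ | Craig fails (Proposition 16) |
| $\mathsf{4_a}$ | $\mathsf H+\mathsf{L_a}$ | listed |
| none of these | $\mathsf H+\mathsf L_\Box$ | Craig fails (Proposition 17) |

Now suppose that $L\nvdash\mathsf L_\Box$. Then $\Lambda\subseteq\{\mathsf{Di},\mathsf{Box},\mathsf M,\mathsf 4_\Box,\mathsf{4_a},\mathsf P,\mathsf S\}$, so $L\subseteq\mathsf{IEL}^-$. If $\Lambda$ contains one of the last four principles, then UIP fails by Corollary 14. Otherwise $L$ is $\mathsf{iK}$, or $\mathsf H$ or $\mathsf H+\mathsf M$ with or without $\mathsf{Di}$. The logics $\mathsf H+\mathsf M$ and $\mathsf H+\mathsf{Di}+\mathsf M$ fall under Proposition 15, and the others are listed. ∎
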